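\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\p{\mathfrak p}
\def\fP{\mathfrak P}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{On Ap\'ery numbers and Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For any rational numbers $r,s\in(0,1)$ with odd common denominator $c$, we prove that there is a Hilbert newform $f$ of parallel weight $4$ over $\Q(\cos(2\pi/c))$ such that
$$
\sum_{k=0}^{p-1}\frac{(r)_k(1-r)_k(s)_k(1-s)_k}{k!^4}\equiv a_\p(f)\pmod{\p^3},
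$$
where $p\geq5$, $p\equiv\pm1\pmod c$ and $\p\mid p$. When $r=s$, it follows that the Ap\'ery numbers satisfy
$$
(1-s)A_{\lfloor sp\rfloor}+sA_{\lfloor(1-s)p\rfloor}\equiv a_\p(f)\pmod{\p^2}.
$$
\end{abstract}
\maketitle

\section{Introduction}

Ap\'ery's proof that $\zeta(3)$ is irrational rests on the numbers
$$
A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2.
$$
Beukers \cite{Beukers} found that they are related to the newform $\eta(2z)^4\eta(4z)^4=\sum a(n)q^n$. He conjectured, and Ahlgren and Ono \cite{AO} proved, that
\begin{equation}\label{AO}
A_{(p-1)/2}\equiv a(p)\pmod{p^2}
\end{equation}
for every odd prime $p$.

Later, Sun \cite{Sun}, Guo and Zeng \cite{GZ}, and Pan \cite{Pan} studied sums of Ap\'ery numbers and polynomials over a complete set of residues. For instance, Pan showed that
$$
\sum_{k=0}^{n-1}(\pm1)^k(2k+1)A_k^m\equiv0\pmod n
$$
by pairing the indices $k$ and $n-1-k$. For $n=p$, the index in \eqref{AO} is the fixed point of this pairing. It is natural to ask whether the other pairs $A_k$, $A_{p-1-k}$ are also governed by modular forms.

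A wider setting for \eqref{AO} was proposed by Rodriguez-Villegas \cite{RV}. Write $(x)_k=x(x+1)\cdots(x+k-1)$ and
$$
H_p(r,s)=\sum_{k=0}^{p-1}\frac{(r)_k(1-r)_k(s)_k(1-s)_k}{k!^4}.
$$
There are fourteen pairs $(r,s)$ for which the underlying hypergeometric family is defined over $\Q$. For each of them he conjectured that $H_p(r,s)$ is congruent modulo $p^3$ to the $p$-th coefficient of a newform of weight $4$. After special cases by Kilbourn \cite{Kilbourn}, McCarthy \cite{McCarthy} and others, this was proved by Long, Tu, Yui and Zudilin \cite{LTYZ}. In these cases the newform is supplied by the modularity of rigid Calabi--Yau threefolds over $\Q$, a consequence of Serre's conjecture \cite{KW,GY}.

For all other pairs one expects a Hilbert modular form, and its existence is the main difficulty. Hilbert modularity has been checked for some individual threefolds, with forms over real quadratic fields \cite{DPS,CSS}. In weight $2$, Darmon \cite{Darmon} proposed to transport modularity along congruences between hypergeometric motives; see \cite{GPR,HGM} for recent progress. In higher weight, Dieulefait \cite{Dieulefait} has a general lifting theorem at primes $\geq7$, but it needs a residual representation already known to be modular.

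Our main result settles the problem for all odd denominators.

\begin{Thm}\label{t1}
Let $r,s\in(0,1)$ be rational numbers whose least common denominator $c$ is odd, and let $K=\Q(\cos(2\pi/c))$. There is a Hilbert cuspidal newform $f_{r,s}$ over $K$, of parallel weight $4$ and trivial character, unramified outside $c$ and with eigenvalues in $K$, such that
\begin{equation}\label{t1e1}
H_p(r,s)\equiv a_\p(f_{r,s})\pmod{\p^3}
\end{equation}
for all primes $p\geq5$ with $p\equiv\pm1\pmod c$ and all primes $\p\mid p$ of $K$. If $r=s$, then also
\begin{equation}\label{t1e2}
(1-s)A_{\lfloor sp\rfloor}+sA_{\lfloor(1-s)p\rfloor}\equiv a_\p(f_{s,s})\pmod{\p^2}.
\end{equation}
\end{Thm}

The two indices in \eqref{t1e2} add up to $p-1$, and formally putting $s=1/2$ gives \eqref{AO}. The form $f_{s,s}$ is never a base change from a smaller field, as we show at the end of the paper. For example, let $\p=(4-\sqrt5)$, which lies above $11$. The forms $f_{1/5,1/5}$ and $f_{2/5,2/5}$ have conjugate eigenvalues, and \eqref{t1e2} together with the Ramanujan bound gives $a_\p(f_{1/5,1/5})=-18+20\sqrt5$.

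We do not treat even denominators. Our proof uses that the Galois representations involved are ordinary at $2$, and this fails already for $r=s=1/2$.

In Section 2 we deduce \eqref{t1e1} and \eqref{t1e2} from an exact formula for $a_\p(f_{r,s})$. That formula is proved in Sections 3 and 4. The key step is a congruence modulo $2$ between a threefold and a curve.

\section{Proof of \eqref{t1e1} and \eqref{t1e2}}

Write $r=a/c$, $s=b/c$, $\zeta=e^{2\pi i/c}$ and $F=\Q(\zeta)$. For a prime $\fP\nmid c$ of $F$, let $\chi_\fP$ be the $c$-th power residue symbol. Multiplicative characters are always extended by zero.

Let $\p\nmid c$ be a prime of $K$ with residue field $\F_Q$. Then $B=\OO_F/\p\OO_F$ is a quadratic algebra over $\F_Q$, with norm $\Nm$ and trace $\Tr$. Define a character $\chi$ of $B^\times$ as follows.
\begin{itemize}
\item If $\p$ splits as $\fP\bar\fP$, then $B=\F_Q\times\F_Q$ and $\chi(u,v)=\chi_\fP(u/v)$.
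\item If $\p\OO_F=\fP$ is prime, then $Q\equiv-1\pmod c$, $B=\F_{Q^2}$ and $\chi=\chi_\fP$.
\end{itemize}
In both cases $\chi$ has order $c$ and is trivial on $\F_Q^\times$. Put
$$
S_\p=\sum_{\substack{X,Y\in B\\ \Nm(XY)=1}}\chi^a(1-X)\chi^b(1-Y).
$$
(Hypergeometric sums over such algebras are studied in \cite{Beukers2}.) Conjugating $X$ or $Y$ shows that $S_\p$ is unchanged when $a$ or $b$ changes sign. In particular $S_\p\in\OO_K$. Theorem \ref{t1} will follow from

\begin{Thm}\label{t2}
There is a Hilbert cuspidal newform $f_{r,s}$ over $K$, of parallel weight $4$ and trivial character and unramified outside $c$, such that for all $\p\nmid c$,
\begin{equation}\label{t2e}
a_\p(f_{r,s})=-S_\p-Q.
\end{equation}
\end{Thm}

Granting this, we must compute $S_\p$ modulo $\p^3$ when $Q=p\geq5$. Fix a nontrivial additive character $\Psi$ of $\F_Q$, and let $g(A)=\sum_{u\in B^\times}A(u)\Psi(\Tr u)$. For every $Q$ we have
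\begin{equation}\label{gauss}
g(\chi^j)=Q\qquad\text{if }c\nmid j.
\end{equation}
Indeed, a coset $u\F_Q^\times$ contributes $-\chi^j(u)$, except for the coset $u_0\F_Q^\times$ of trace zero, which contributes $(Q-1)\chi^j(u_0)$. The total is $Q\chi^j(u_0)$, and $\chi(u_0)=1$ because $u_0^2\in\F_Q$ and $c$ is odd.

Now let $Q=p\geq5$. Embed $F$ in $\bar\Q_p$ by $\fP$, and let $\omega$ be the Teichm\"uller character. By orthogonality,
\begin{equation}\label{orth}
-S_\p=\frac1{1-p}\sum_{k=0}^{p-2}J_k(r)J_k(s),\qquad
J_k(r)=\sum_{X\in B^\times}\omega^{-k}(\Nm X)\chi^a(1-X).
\end{equation}
Recall that the $p$-adic gamma function satisfies $\Gamma_p(x)\Gamma_p(1-x)=\pm1$ and $\Gamma_p(x+1)=-x^*\Gamma_p(x)$. Here $x^*=x$ if $x$ is a unit, and $x^*=1$ otherwise.

\begin{Lem}\label{jac}
Suppose that $0\leq k\leq p-2$ and $z=pk/(1-p)$. Then
$$
J_k(r)=-\frac{\Gamma_p(z+r)\Gamma_p(z+1-r)}{\Gamma_p(z)^2}\cdot\frac{(z+r)_k(z+1-r)_k}{(z+1)_k^2}.
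$$
\end{Lem}
\begin{proof}
We may assume that $r<1/2$. Put $\tau=k/(1-p)$, so that $z=p\tau=\tau-k$. In this proof $\beta$ runs over $r$ and $1-r$.

Let $A=\omega^{-k}\circ\Nm$. Since $A(-1)=1$, the usual formula for a Jacobi sum and \eqref{gauss} give
$$
J_k(r)=\frac{g(A)g(A^{-1}\chi^{-a})}{g(\chi^{-a})}=\frac{g(A)g(A^{-1}\chi^{-a})}{p}.
$$
Apply the Gross--Koblitz formula \cite{GK}. For both types of $B$, the arguments of $\Gamma_p$ are $-\tau,-\tau$ for the first Gauss sum, and the fractional parts $\{\tau+\beta\}$ for the second. So, if $\nu$ is the number of $\beta$ with $\tau+\beta<0$, then
\begin{align*}
J_k(r)&=-(-p)^\nu\,\Gamma_p(-\tau)^2\prod_\beta\Gamma_p(\{\tau+\beta\})\\
&=-\frac{\prod_\beta\Gamma_p(\tau+\beta)}{\Gamma_p(\tau+1)^2}\prod_{\beta(p-1)<k}p(\tau+\beta)^*.
\end{align*}
We claim that
\begin{equation}\label{factors}
\prod_{\beta(p-1)<k}p(\tau+\beta)^*=\prod_{\beta p<k}p(\tau+\beta).
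\end{equation}
If $p\equiv1\pmod c$, then $\beta(p-1)=\lfloor\beta p\rfloor$, and $\tau+\beta$ is a unit unless $k=\beta(p-1)$. Thus \eqref{factors} holds factor by factor. If $p\equiv-1\pmod c$, then $\lfloor\beta p\rfloor=\beta(p+1)-1$, and the two products again agree factor by factor unless $k=\lfloor(1-r)p\rfloor$. For that $k$ we have $\tau+r=p(\tau+1-r)$, and both sides equal $p^2(\tau+1-r)$.

Finally, $\beta\mapsto\{p\beta\}$ permutes $r$ and $1-r$. Hence the factors of $(z+r)_k(z+1-r)_k$ divisible by $p$ are exactly the numbers $z+p\beta=p(\tau+\beta)$ with $\beta p<k$. The lemma follows from the functional equation of $\Gamma_p$.
\end{proof}

From now on $\beta$ runs over the four numbers $r,1-r,s,1-s$. Their sum is $2$, and $\sum_\beta\lfloor p\beta\rfloor=2p-2$. As in \cite{LTYZ}, we shall sum the residues of a suitable rational function. Put
$$
h_k(z)=\frac{\prod_\beta(z+\beta)_k}{(z+1)_k^4},\qquad
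R(t)=\frac{\prod_\beta(t+1-p\beta)_{\lfloor p\beta\rfloor}}{t^2(t-1)^2\cdots(t-p+1)^2}.
$$
For $0\leq k\leq p-1$, the function $E_k(z)=z^2R(z)h_k(z)$ lies in $\Z_p[[z]]$.

By Wolstenholme's theorem, $\prod_{j=1}^{p-1}(1+mp/j)\equiv1\pmod{p^3}$ for all $m\in\Z$. It follows that $\Gamma_p(z+z')\equiv\Gamma_p(z)\Gamma_p(z')\pmod{p^3}$ for $z,z'\in p\Z_p$. Hence for $z\in p\Z_p$,
$$
z^2R(z)=\frac{\Gamma_p(z-p)^2}{\Gamma_p(z)^2}\prod_\beta\frac{\Gamma_p(z+\beta)}{\Gamma_p(z-p\beta)}
\equiv\frac{\prod_\beta\Gamma_p(z+\beta)}{\Gamma_p(z)^4}\pmod{p^3}.
$$
At $z=0$ the right side is $J_0(r)J_0(s)=1$. So $E_k(0)\equiv h_k(0)\pmod{p^3}$. Also, $h_{p-1}(z)\in p^4\Z_p$ for $z\in p\Z_p$, because $p>c$. Write $E_k(z)=\sum_je_{k,j}z^j$. By \eqref{orth} and Lemma \ref{jac}, modulo $p^3$ we have
\begin{align*}
-S_\p&\equiv\frac1{1-p}\sum_{k=0}^{p-1}E_k\Big(\frac{pk}{1-p}\Big)\\
&\equiv H_p(r,s)+p\sum_{k=0}^{p-1}(e_{k,0}+ke_{k,1})+p^2\sum_{k=0}^{p-1}(e_{k,0}+2ke_{k,1}+k^2e_{k,2}).
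\end{align*}
Computing $R(t+1)/R(t)$, we find that
$$
z^2R(k+z)=E_k(z)\prod_{j=1}^k\frac{(z+j)^2(z+j-p)^2}{\prod_\beta(z+j-p\beta)}\equiv E_k(z)\pmod{p^2\Z_p[[z]]}.
$$
Therefore the first sum over $k$ in the last expression for $-S_\p$ is congruent modulo $p^2$ to the sum of the finite residues of $tR(t)$. This is $1$, since $R(t)\sim t^{-2}$ at infinity. In $\F_p[z]$ we have $(k+z)-(k+z)^p=z-z^p$. So the second sum reduces modulo $p$ to the sum of the finite residues of $t^2R(t)/(t-t^p)\in\F_p(t)$, which is $0$. Thus
$$
-S_\p\equiv H_p(r,s)+p\pmod{\p^3},
$$
and \eqref{t2e} gives \eqref{t1e1}.

To get \eqref{t1e2}, consider
$$
P(x)=\sum_{k=0}^{p-1}\binom xk^2\binom{x+k}k^2\in\Z_p[x].
$$
We have $P(x)=P(-1-x)$, and $P(j)=A_j$ for $0\leq j<p$. Let $n=\lfloor sp\rfloor$. Then $n-sp$ is $-s$ or $s-1$, so
\begin{align*}
H_p(s,s)=P(n-sp)&\equiv(1-s)P(n)+sP(n-p)\\
&=(1-s)A_n+sA_{p-1-n}\pmod{p^2}.
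\end{align*}

\section{Proof of \eqref{t2e}: the Galois representations}

In this section $r=a/c$ and $s=b/c$ are any non-integers, and $c$ is any odd common denominator. We write $G_K$ for the absolute Galois group of $K$, $\varepsilon$ for the cyclotomic character and $\Fr$ for geometric Frobenius. The letter $\lambda$ denotes an embedding $\bar\Q\to\bar\Q_\ell$, and also the corresponding prime above $\ell$. A representation is \emph{modular} if its Frobenius traces are the eigenvalues of a Hilbert cuspidal newform at almost all primes.

Let $T$ be the torus $x_1x_2x_3x_4=1$ over $\Z$. Blow up the section $(1,1,1,1)$, remove the strict transforms of the four divisors $x_i=1$, and call the result $U$. It is the disjoint union of
$$
U_0=\{x\in T:\text{ all }x_i\neq1\},\qquad
U_1=\Big\{u\in\PP^3:\sum u_i=0,\text{ all }u_i\neq0\Big\}.
$$
Moreover $U$ is affine, being the intersection of four affine charts of the blow-up. The functions
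$$
\xi=\frac{1-x_1}{1-x_3},\qquad \eta=\frac{1-x_2}{1-x_4}
$$
are units on $U$. Consider the \'etale $\mu_c$-covers
$$
V:\ y^c=\xi^a\eta^b,\qquad\qquad C:\ y^c=t^a\Big(\frac{1+t}{1-t}\Big)^b
$$
of $U$ and of $\PP^1\setminus\{0,\pm1,\infty\}$, over $\Q$. They have the involutions
$$
\iota(x,y)=(x_3,x_4,x_1,x_2,1/y),\qquad \iota(t,y)=(-1/t,(-1)^{a+b}/y).
$$

Let $H^\pm$ be the subspace of $H^3_c(V_{\bar\Q},\bar\Q_\ell)$ on which $y\mapsto\zeta y$ acts by $\zeta^{\pm1}$. The involution interchanges $H^+$ and $H^-$. So
$$
M(r,s)_\lambda=(H^+\oplus H^-)^{\iota=1}
$$
is a representation of $G_K$, and its restriction to $G_F$ is $H^+$. Define $D(r,s)_\lambda$ in the same way from $H^1_c(C_{\bar\Q},\bar\Q_\ell)$. If $c$ is replaced by an odd multiple, then the old covers are open and closed in the new ones, so the representations are merely restricted to the larger field.

\begin{Lem}\label{M}
The representations $M(r,s)_\lambda$ form a two-dimensional compatible system, pure of weight $3$ and unramified outside $c\ell$. They have determinant $\varepsilon^{-3}$ and Hodge--Tate weights $\{0,3\}$ at every embedding, and they stay irreducible over every totally real field. For $\p\nmid c\ell$, the trace of $\Fr_\p$ is $-S_\p-Q$.
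\end{Lem}
\begin{proof}
Take the closure of $T$ in $(\PP^1)^4$. At a boundary point where just one $x_i$ is $\infty$, the other three are local coordinates. The same holds for their inverses where just one $x_i$ is $0$. There remain six nodes $x_ix_j=x_k^{-1}x_l^{-1}$, and at each we take a small toric resolution. After blowing up $(1,1,1,1)$, we get a smooth compactification of $U$ over $\Z$ whose boundary has relative normal crossings. Along each boundary component exactly one function $1-x_i$ has a zero or a pole, and it is simple. So $\xi^a\eta^b$ has order $\pm a$ or $\pm b$ there.

Let $\mathcal L$ be the rank one local system on $U$ given by $V$ and a faithful character of $\mu_c$. We have just seen that its monodromy around every boundary component is nontrivial. Hence $H^*_c(U,\mathcal L)=H^*(U,\mathcal L)$. Since $U$ is smooth and affine, this cohomology lies in degree $3$ and is pure. By inclusion and exclusion, the Euler characteristics of $U_0$ and $U_1$ are $-4+1$ and $1$. Thus $\dim H^\pm=2$.

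The cup product is a perfect, alternating, $\iota$-invariant pairing on $H^+\oplus H^-$ with values in $\bar\Q_\ell(-3)$. This gives the determinant. Also, $H^\pm$ embeds in the cohomology of a smooth projective model $\bar V$ of $V$. So it is de Rham, and it is crystalline for large $\ell$.

Next, let $j$ be prime to $c$, and put $r'=\{jr\}$, $s'=\{js\}$. The form
$$
\Omega_j=\frac{y^j\xi^{-\lfloor jr\rfloor}\eta^{-\lfloor js\rfloor}}{(1-x_1)(1-x_2)}\cdot\frac{dx_1\,dx_2\,dx_3}{x_1x_2x_3}
$$
is square integrable. To see this, let
$$
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(1-r',1-s',r',s'),\qquad \phi_i(x)=|x|^\gamma|1-x|^{-2\alpha_i},
$$
where $0<\gamma<2\min\alpha_i$. Up to a constant, $\int|\Omega_j|^2$ is the value at $1$ of the convolution $\phi_1*\phi_2*\phi_3*\phi_4$ on $\C^\times$. We have $\phi_i\in L^{p_i}$ for $1/p_i=(1+\alpha_i)/2$, and $\sum1/p_i=3$. So that value is finite by Young's inequality.

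Hence $\Omega_j$ is holomorphic on $\bar V$, and it gives a nonzero class of type $(3,0)$ in $H^3(V)$. Thus every faithful eigenspace contains a class of type $(3,0)$, and by conjugation one of type $(0,3)$. These fill the eigenspace. So all Hodge--Tate weights are $0$ or $3$, and by the determinant each occurs once at every embedding. A Hodge--Tate character of a totally real field is a power of $\varepsilon$ times a character of finite order, so it has even weight. This proves the irreducibility.

The compactification above has good reduction everywhere, and the cover is tame at primes not dividing $c$. So the cohomology is unramified outside $c\ell$, and the Lefschetz trace formula applies at all such primes. If $\p$ splits in $F$, we take the trace of $\Fr_\p$ on $H^+$. The points of $U_0$ contribute $-S_\p$, with $X=(x_1,x_3)$ and $Y=(x_2,x_4)$.

If $\p$ is inert, the required trace is that of $\iota\Fr_\p$ on $H^+$. The fixed points in $U_0$ are $(X,Y,X^Q,Y^Q)$, with $X,Y\in\F_{Q^2}$ and $\Nm(XY)=1$. On the fibre above such a point, $\iota\Fr_\p$ is multiplication by
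$$
y^{-Q-1}=\big((1-X)^a(1-Y)^b\big)^{(Q^2-1)/c}.
$$
So these points again contribute $-S_\p$. In both cases, by \eqref{gauss}, the points of $U_1$ contribute
$$
-\frac1{Q-1}\sum_{\Tr(u+v)=0}\chi^a(u)\chi^b(v)=-\frac{g(\chi^a)g(\chi^b)}Q=-Q.\qedhere
$$
\end{proof}

By Lemma \ref{M} and the potential automorphy theorem \cite[Theorem 5.4.1]{BLGGT}, the system $M(r,s)$ becomes modular over some totally real Galois extension of $K$. That extension need not be solvable, so this does not yet prove Theorem \ref{t2}.

We also record the traces on $G_F$. Let $\fP\nmid c\ell$ be a prime of $F$ with residue field $\F_Q$, and put $\psi=\chi_\fP^a$, $\varphi=\chi_\fP^b$. These characters are nontrivial and have odd order. The computation in the split case gives
\begin{equation}\label{trM}
\tr(\Fr_\fP\mid M(r,s))=-Q-\sum_{x\in U_0(\F_Q)}\psi(\xi)\varphi(\eta).
\end{equation}

\begin{Lem}\label{ord}
Suppose that $\lambda\mid2$ and that $v\mid2$ is a place of $K$. Then $M(r,s)_\lambda$ has a $G_{K_v}$-stable line on which inertia acts through a finite group.
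\end{Lem}
\begin{proof}
Let $\fP\mid2$. Modulo $\lambda$, we can write $\psi(u)=u^n$ and $\varphi(u)=u^m$ with $0<n,m<Q-1$. The sum in \eqref{trM} then becomes
\begin{multline*}
\sum_{x\in T(\F_Q)}(1-x_1)^n(1-x_2)^m(1-x_3)^{Q-1-n}(1-x_4)^{Q-1-m}\\
\equiv\sum_{k\geq0}\binom nk\binom mk\binom{Q-1-n}k\binom{Q-1-m}k\pmod 2.
\end{multline*}
The binary digits of $n$ and $Q-1-n$ are complementary. By Lucas' theorem, only the term $k=0$ is odd. So the algebraic integer \eqref{trM}, which is the trace for every odd $\ell$, is a $\lambda$-adic unit. The determinant is $Q^3$. Hence exactly one Frobenius eigenvalue is a $\lambda$-adic unit.

Let $K_1/K$ be a Galois extension over which $M(r,s)$ comes from a newform $f_1$. By the last paragraph and local-global compatibility \cite{Carayol,Taylor}, $f_1$ has odd level and is $\lambda$-ordinary at all places above $2$. By \cite[Theorem 2]{Wiles}, $M(r,s)_\lambda$ contains an unramified line at each such place of $K_1$. This line is unique, since the Hodge--Tate weights are distinct. So it is stable under $G_{K_v}$.
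\end{proof}

We turn to the curve. The monodromy at each of $0,\pm1,\infty$ is nontrivial. So $D(r,s)$ is a two-dimensional compatible system contained in $H^1$ of the smooth completion of $C$. It has determinant $\varepsilon^{-1}$ and Hodge--Tate weights $\{0,1\}$, and for $\fP\nmid2c\ell$,
\begin{equation}\label{trD}
\tr(\Fr_\fP\mid D(r,s))=-\sum_{t\in\F_Q\setminus\{0,\pm1\}}\psi(t)\,\varphi\Big(\frac{1+t}{1-t}\Big).
\end{equation}
We write $\bar\rho$ for the semisimplified reduction of a representation $\rho$.

\begin{Lem}\label{toric}
The Jacobian of $C$ has totally toric reduction at $2$. If $\lambda\mid2$ and $\bar D(r,s)_\lambda$ is irreducible on $G_F$, then the inertia groups at $2$ have image of even order in it.
\end{Lem}
\begin{proof}
Work over the maximal unramified extension of $\Z_2$, and blow up the point $t=1$ of the special fibre of $\PP^1$. The new special fibre consists of two lines meeting at a node. The sections $0,\infty$ meet one line and the sections $\pm1$ meet the other, at four distinct smooth points. The divisor of $t^a((1+t)/(1-t))^b$ is supported on these sections. As $c$ is odd, the normalization of this model in $C$ is regular and semistable, and it is \'etale over the node. Each component of its special fibre is a tame cover of a line with two branch points, so it is rational. This proves the first assertion.

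Let $\Lambda$ be the first homology group of the dual graph. By \cite{SGA7}, the $2$-adic Tate module is an extension of $\Lambda\otimes\Z_2$ by $\operatorname{Hom}(\Lambda,\Z_2(1))$. The valuation of its Kummer class is the monodromy pairing, that is, the restriction to $\Lambda$ of the standard form on $\Z^{\rm edges}$.

The group $\mu_c$ permutes the edges simply transitively. Every vertex has a nontrivial stabilizer, because $r,s\notin\Z$. Hence $\Lambda\otimes\bar\Z_2$ and $\bar\Z_2^{\rm edges}$ have the same eigenspaces for faithful characters of $\mu_c$. Since $c$ is odd, the pairing between two inverse eigenspaces is perfect. So on a faithful eigenspace the Kummer class has unit valuation, and the extension remains non-split modulo $\lambda$. Thus inertia acts through a nontrivial unipotent group. When the reduction is irreducible, it does not depend on the lattice, and the lemma follows.
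\end{proof}

\section{Proof of \eqref{t2e}: modularity}

By Lemma \ref{M} and local-global compatibility, Theorem \ref{t2} amounts to the modularity of $M(r,s)$ over $K$. We shall link $M(r,s)$ to a dihedral representation by the following congruences.

\begin{Lem}\label{cong}
On $G_F$ we have the following isomorphisms.
\begin{enumerate}
\item[(i)] If $\lambda\mid\ell$ and $r-r',\,s-s'\in\frac1c\Z\cap\Z[1/\ell]$, with $r',s'\notin\Z$, then
$$\bar M(r,s)_\lambda\cong\bar M(r',s')_\lambda,\qquad \bar D(r,s)_\lambda\cong\bar D(r',s')_\lambda.$$
\item[(ii)] If $\lambda\mid2$, then $\bar M(r,s)_\lambda\cong\bar D(2r,2s)_\lambda$.
\item[(iii)] If $\lambda\mid2$, then $\bar D(r,r)_\lambda$ is the semisimplification of $\Ind_{F(\sqrt2)}^F\theta_r$, where $\theta_r$ is the Kummer character given by the action on $(3+2\sqrt2)^r$.
\end{enumerate}
\end{Lem}
\begin{proof}
In each case the determinants agree. By the theorems of Chebotarev and Brauer--Nesbitt, it is enough to compare traces at primes $\fP\nmid2c\ell$. Part (i) is clear from \eqref{trM} and \eqref{trD}, since roots of unity of $\ell$-power order are $1$ modulo $\lambda$.

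For (ii), let $\Sigma$ be the sum in \eqref{trM}. Use $\xi$, $\eta$, $u=x_3$ and $v=x_4$ as variables, and put $P_\xi(u)=u(1-\xi+\xi u)$. Then
$$
\Sigma=\sum_{\xi,\eta\in\F_Q^\times}\psi(\xi)\varphi(\eta)\cdot\#\{(u,v):\ u,v\neq1,\ P_\xi(u)P_\eta(v)=1\}.
$$
We may drop the conditions $u,v\neq1$. Indeed, $P_\xi(1)=1$ does not depend on $\xi$, and $\psi,\varphi$ are nontrivial, so the added terms sum to zero. Now the quadratic polynomial $P_\xi$ takes each value an even number of times, apart from its critical value $-(1-\xi)^2/(4\xi)$, which it takes once. Hence
\begin{equation}\label{curve}
\Sigma\equiv\sum_{\substack{\xi,\eta\in\F_Q^\times\\(1-\xi)^2(1-\eta)^2=16\xi\eta}}\psi(\xi)\varphi(\eta)\pmod2.
\end{equation}
The curve in \eqref{curve} has no point with $\xi=1$. If $\xi=t^2\neq0,1$, the two values of $\eta$ are $((1+t)/(1-t))^{\pm2}$, and they coincide only when $t^2=-1$. So under the map
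$$
t\longmapsto\Big(t^2,\Big(\frac{1+t}{1-t}\Big)^2\Big)\qquad(t\neq0,\pm1),
$$
every geometric point of the curve has exactly one preimage, except $(-1,-1)$. That point contributes $1$ to \eqref{curve}, and it has $0$ or $2$ rational preimages. Since $Q$ is odd, we get
$$
Q+\Sigma\equiv\sum_{t\neq0,\pm1}\psi^2(t)\,\varphi^2\Big(\frac{1+t}{1-t}\Big)\pmod2,
$$
which proves (ii).

For (iii), let $w\in\F_Q^\times$. The equation $t(1+t)/(1-t)=w$ is quadratic in $t$, with discriminant $w^2+6w+1$. So when $\psi=\varphi$, the trace \eqref{trD} is congruent modulo $2$ to the sum of $\psi(w)$ over those $w=-(3\pm2\sqrt2)$ which lie in $\F_Q$. This is the trace of the induced representation. Its determinant is trivial in characteristic $2$, because $3+2\sqrt2$ has norm $1$.
\end{proof}

We need three known modularity lifting theorems.

\begin{Lem}\label{lift}
Let $L$ be a totally real field and $w$ an odd positive integer. Let $\rho:G_L\to GL_2(\bar\Q_\ell)$ be continuous, unramified almost everywhere, and de Rham above $\ell$ with Hodge--Tate weights $\{0,w\}$ at every embedding. Suppose that $\det\rho=\varepsilon^{-w}$ and that $\bar\rho$ is irreducible. Then $\rho$ is modular in each of the following cases.
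\begin{enumerate}
\item[(a)] $\ell=2$; at each place above $2$, $\rho$ has a stable line on which inertia acts through a finite group; the inertia groups at $2$ have image of even order under $\bar\rho$; and either $\bar\rho$ has solvable image, or it comes from a Hilbert newform which is nearly ordinary at $2$.
\item[(b)] $\ell$ is odd and $w=1$; $\bar\rho$ is modular and irreducible on $G_{L(\zeta_\ell)}$; and its projective image has order divisible by a prime $\geq7$.
\item[(c)] $\ell\geq7$; $\rho$ is potentially diagonalizable above $\ell$; $\bar\rho$ is modular; and $\bar\rho(G_{L(\zeta_\ell)})\supseteq SL_2(\F_\ell)$.
\end{enumerate}
\end{Lem}

Case (a) is Allen's theorem, in the two forms given in the introduction of \cite{Allen}. When $\bar\rho$ is induced from a CM extension, he requires that some place above $2$ does not split in it. Our condition on inertia ensures this, since on that extension $\bar\rho$ is diagonal and so has odd order. Case (b) is due to Kisin, Gee and Barnet-Lamb--Gee--Geraghty; see \cite[Th\'eor\`eme 3.2.2]{BD}. Its last condition only serves to exclude the exceptional images for $\ell=5$. Case (c) follows by solvable base change from \cite[Theorem 4.2.1]{BLGGT}, using the ordinary modular lifts of \cite{BLGG}.

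Now fix $r,s,c,K$ as in Theorem \ref{t1}. Over some totally real extension, $M(r,s)$ comes from a newform $f_1$. Suppose first that $f_1$ has complex multiplication. Then $M(r,s)_\lambda$ is irreducible and potentially abelian, with distinct Hodge--Tate weights. So it is induced from an algebraic Hecke character of a quadratic extension of $K$, and it is modular by automorphic induction.

We may therefore assume that $f_1$ has no complex multiplication. By \cite[Proposition 0.1]{Dimitrov}, the image of $\bar M(r,s)_\lambda$ then contains $SL_2(\F_\ell)$ for all large $\ell$. Choose a prime $q\geq7$ with
$$
q\equiv1\pmod c,\qquad q\equiv3\pmod8,
$$
so large that, for $\lambda\mid q$, this holds and $M(r,s)_\lambda$ is crystalline. The $q$-adic logarithm of $3+2\sqrt2$ is nonzero. So we can choose $e\geq1$ such that $3+2\sqrt2$ is not a $q^e$-th power in the maximal unramified extension $\Q_q^{\rm nr}$. Put
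$$
\delta=q^{-e},\qquad F'=\Q(\zeta_{cq^e}),\qquad K'=F'\cap\mathbb R.
$$
We use Section 3 and Lemma \ref{cong} with $cq^e$ in place of $c$.

Fix a prime $\mathfrak Q\mid q$ of $F'$. Call a two-dimensional representation of $G_{K'}$ \emph{good} if its restriction to the wild inertia group at $\mathfrak Q$ is a sum of two distinct characters, which are interchanged by the decomposition group of $\mathfrak Q$ in $G_{F'}$. This is a wild version of the good dihedral primes of Khare and Wintenberger \cite{KW}. For $\ell\neq q$ we have three simple facts.
\begin{itemize}
\item An $\ell$-adic representation is good if and only if its reduction is, because wild inertia acts through a finite $q$-group.
\item A good representation is irreducible on $G_{F'}$, and its projective image contains an element of order $q$.
\item For a modular compatible system, goodness does not depend on $\lambda\nmid q$, by local-global compatibility.
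\end{itemize}
Note also that two representations of $G_{K'}$ which are irreducible and isomorphic on $G_{F'}$ differ at most by the quadratic character of $F'/K'$. Such a twist preserves modularity, and it is trivial in characteristic $2$.

\medskip\noindent{\it Step 1: $D(2\delta,2\delta)$ is good and modular over $K'$.}
The completion of $F'$ at $\mathfrak Q$ is $\Q_q(\zeta_{q^e})$, and $2$ is not a square modulo $q$. So $\mathfrak Q$ is inert in $F'(\sqrt2)$, and its decomposition group interchanges $\theta_{2\delta}$ and $\theta_{2\delta}^{-1}$. Since $q$ is odd, $H^1((\Z/q^e\Z)^\times,\mu_{q^e})=0$. Hence $3+2\sqrt2$ is not a $q^e$-th power in $\Q_q^{\rm nr}(\zeta_{q^e})$ either, and $\theta_{2\delta}$ is ramified at $\mathfrak Q$. Its order is a power of $q$, so it is wildly ramified.

By Lemma \ref{cong}(iii), $\bar D(2\delta,2\delta)_\lambda$ is therefore good for $\lambda\mid2$, and it has solvable image. Lemma \ref{toric} supplies the stable line and the condition on inertia. So Lemma \ref{lift}(a) applies.

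\medskip\noindent{\it Step 2: $D(2r+2\delta,2s+2\delta)$ is good and modular over $K'$.}
Write $(2r,2s)=\sum_{\ell\mid c}(r_\ell,s_\ell)$, where $r_\ell$ and $s_\ell$ have $\ell$-power denominators. Starting from $(2\delta,2\delta)$, add the pairs $(r_\ell,s_\ell)$ one at a time. Because of $\delta$, no entry ever becomes an integer.

Let $D$ and $D'$ be the systems before and after adding $(r_\ell,s_\ell)$. Suppose that $D$ is good and modular, and take $\lambda\mid\ell$. By Lemma \ref{cong}(i), $\bar D'_\lambda$ is good and modular. Since $\ell$ is odd and $K'(\zeta_\ell)=F'$, Lemma \ref{lift}(b) shows that $D'$ is modular. It is good at $\lambda$, and hence at all primes not above $q$. The claim follows by induction.

\medskip\noindent{\it Step 3: $M(r+\delta,s+\delta)$ is modular over $K'$.}
Let $\lambda\mid2$. By Lemma \ref{cong}(ii) and Step 2,
$$
\bar M(r+\delta,s+\delta)_\lambda\cong\bar D(2r+2\delta,2s+2\delta)_\lambda
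$$
on $G_{K'}$, and this representation is irreducible on $G_{F'}$. By Lemma \ref{toric}, the inertia groups at $2$ have image of even order. By the same lemma, the weight $2$ newform found in Step 2 is an unramified twist of Steinberg at each place above $2$, so it is ordinary there. In view of Lemma \ref{ord}, we may apply Lemma \ref{lift}(a).

\medskip\noindent{\it Step 4: $M(r,s)$ is modular over $K$.}
Let $\lambda\mid q$. The group $SL_2(\F_q)$ is perfect and $F'/K$ is abelian. So the image of $G_{F'}$ in $\bar M(r,s)_\lambda$ still contains $SL_2(\F_q)$. By Lemma \ref{cong}(i) and Step 3, $\bar M(r,s)_\lambda$ is modular over $K'$.

The prime $q$ is unramified in $K$, and $M(r,s)_\lambda$ is crystalline with weights in $[0,q-2]$. So it is potentially diagonalizable \cite[Lemma 1.4.3]{BLGGT}, and it remains so over $K'$. By Lemma \ref{lift}(c), $M(r,s)$ is modular over $K'$. Finally, $K'/K$ is abelian and the representation is irreducible over $K'$. So it is modular over $K$ by solvable descent \cite[Lemma 2.2.2]{BLGGT}.

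Theorem \ref{t2} is proved, and with it Theorem \ref{t1}.

\begin{Rem}
Let $r=s$ have denominator $c$. For an odd prime $\ell$, the real $\ell$-th root of $3+2\sqrt2$ is not in $\Q(\sqrt2)$ and so has a non-real conjugate. Hence it lies in no abelian field, and $\theta_{2s}$ has order exactly $c$. Suppose that $\sigma:\zeta\mapsto\zeta^j$ fixes all the eigenvalues of $f_{s,s}$. By Lemma \ref{cong}(ii) and (iii), $\theta_{2s}^j=\theta_{2s}^{\pm1}$, so $j\equiv\pm1\pmod c$. Thus the eigenvalues generate $K$. Since $S_{\sigma\p}=\sigma(S_\p)$, the form $f_{s,s}$ is not a base change from any proper subfield of $K$.
\end{Rem}

\end{document}
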